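\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Xbar}{\overline{\mathbf{X}}}

\begin{document}

\centerline{\large\bf Which growth-fragmentations are embedded in a planar Brownian excursion?}
\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.}
A theorem of A\"id\'ekon and Da Silva states that cutting a Brownian excursion in the upper half-plane along horizontal lines produces one particular signed growth-fragmentation. We let the cuts be arbitrary non-anticipating Loewner chains, and find all the self-similar growth-fragmentations that the same excursion then produces: they are those with no Gaussian part whose cumulant function vanishes at $2$. This covers the whole family of Bertoin, Budd, Curien and Kortchemski, $1/2<\theta\le 3/2$, for which the Loewner equation is explicit. In this family, the growth-fragmentation with its left-right marks determines the excursion if and only if $\theta\le 1$.\par}
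\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $e=(e(r),\,0\le r\le R)$ be a Brownian excursion from $0$ to $1$ in the upper half-plane $\Hb$. A\"id\'ekon and Da Silva \cite{AD} cut $e$ at height $t$ and recorded the horizontal displacement of each excursion above the cut. They proved that these numbers evolve with $t$ as a certain signed growth-fragmentation. Here we keep the path and let the cut vary.

Replace the half-plane above height $t$ by a simply connected domain $D_t$ which shrinks with $t$, and let $g_t:D_t\to\Hb$ be a conformal map with $g_t(w)\sim w$ at infinity. An excursion of $e$ inside $D_t$ is sent by $g_t$ to a path from a real point $a$ to a real point $b$. We call $b-a$ its \emph{size}. For a horizontal cut this is the size used in \cite{AD}. An \emph{exploration} follows one such excursion while the domain shrinks and pieces are cut off at both ends. It must not anticipate: given what has been done so far, all the pieces are independent Brownian excursions. It must also lose nothing: the pieces cut off add up to $e$. Exploring each of these pieces in turn, each in its own domain, and so on, gives a \emph{slicing} of $e$. Additional randomness is allowed. The precise definitions are in Sections \ref{s:def} and \ref{s:slicing}.

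We now describe the candidate growth-fragmentations. Let $\xi$ be a non-constant L\'evy process without killing, with Gaussian coefficient $\sigma^2$ and Laplace exponent $\Psi(q)=\ln\E[\mathrm e^{q\xi(1)}]$. Let $\Lambda$ be the image of its L\'evy measure under the exponential function. For $\alpha\in\R$, the self-similar Markov process $Z$ with index $\alpha$ is defined by Lamperti's relation
\[
Z\Big(\int_0^s \mathrm e^{\alpha\xi(v)}\dd v\Big)=\mathrm e^{\xi(s)},\qquad s\ge0 .
\]
In the \emph{cell system driven by $Z$}, the Eve cell has size $Z$, and every jump $\Delta$ of a cell creates a daughter of initial size $x=-\Delta$. Given their initial sizes, the daughters evolve independently, as $xZ(|x|^{-\alpha}\,\cdot)$. The sizes of the cells alive at time $t$ form the signed growth-fragmentation $\Xbar(t)$, see \cite{Ber,AD,DS}. Its cumulant function is
\[
\kappa(q)=\Psi(q)+\int|1-m|^q\,\Lambda(\dd m).
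\]

\begin{Thm}\label{t:main}
There is a slicing of $e$ whose sizes form the cell system driven by $Z$ if and only if $\sigma=0$ and $\kappa(2)=0$.
\end{Thm}

Equivalently, $\beta:=\int(1-m)^2\Lambda(\dd m)$ is finite and
\begin{equation}\label{e:Psi}
\Psi(q)=\int\big(m^q-1-qm(m-1)\big)\Lambda(\dd m).
\end{equation}
So every nonzero jump measure with $\beta<\infty$ occurs, with any index and with exactly one drift. The cuts are explicit. If $a_t,b_t$ are the endpoints of the piece being followed and $Z_t=b_t-a_t>0$, one can take
\begin{equation}\label{e:flow}
\partial_t g_t=Z_t^{1-\alpha}\,V_\Lambda\Big(\frac{g_t-a_t}{Z_t}\Big),\qquad
V_\Lambda(z)=\frac12\int m^2(1-m)^2\Big(\frac1{z-m}+\frac1{z-1+m}\Big)\Lambda(\dd m).
\end{equation}

The main example is the following. For $1/2<\theta\le3/2$, let $\Xbar_\theta$ be given by $\alpha=\theta$, by \eqref{e:Psi} and by
\[
\Lambda_\theta(\dd m)=\frac2\pi\,\frac{\mathbf 1_{\{1/2<m<1\}}-\cos(\pi\theta)\mathbf 1_{\{m>1\}}}{|m(1-m)|^{1+\theta}}\,\dd m .
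\]

\begin{Thm}\label{t:stable}
Let $1/2<\theta\le 3/2$. There is a slicing of $e$, unique in law, in which every cell follows the piece of larger absolute size at each splitting and is cut according to
\begin{equation}\label{e:theta}
\partial_t g_t=-i\left(\frac{(g_t-a_t)(b_t-g_t)}{|b_t-a_t|}\right)^{1-\theta}.
\end{equation}
Its sizes form $\Xbar_\theta$. Removing the negative cells and their descendants leaves the growth-fragmentation $\mathbf X_\theta$ of \cite{BBCK}, with time sped up by the factor $2/\Gamma(1+\theta)$.
\end{Thm}

For $\theta=1$, equation \eqref{e:theta} reads $\partial_tg_t=-i$. The cuts are then horizontal lines and $\Xbar_1$ is the process of \cite{AD}. This value of $\theta$ is a threshold.

\begin{Thm}\label{t:det}
In the slicing of Theorem \ref{t:stable}, let $\G$ be the $\sigma$-field generated by the cell system together with the side, left or right, on which each daughter is cut off. Then $e$ is $\G$-measurable if and only if $\theta\le1$.
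\end{Thm}

\noindent{\bf Remarks.}
\begin{itemize}
\item The range of $\theta$ can be read off \eqref{e:theta}. The right-hand side has nonpositive imaginary part on $\Hb$ exactly when $|1-\theta|\le1/2$, and it is sublinear at infinity exactly when $\theta>1/2$.
\item The cuts depend on the path through $a_t$ and $b_t$, so \eqref{e:flow} is a stochastic equation. We prove existence and uniqueness in law. The solution is a function of $e$ alone when $\theta=1$, and when $\Lambda$ is a finite measure on $(1/2,\infty)$ (see the end of Section \ref{s:char}). We have not been able to decide whether this holds for $\theta\ne1$.
\end{itemize}

\noindent{\bf Related works.}
Earlier extensions of \cite{AD} change the path. Da Silva \cite{DS} replaces the real part by a stable process and obtains $\mathbf X_\theta$ for $\theta<1$. Da Silva and Pardo \cite{DP} work in higher dimensions. Da Silva, Powell and Watson \cite{DPW} find $\mathbf X_{3/2}$ in a Brownian excursion in a cone of angle $2\pi/3$. The case $\theta=3/2$ also appears in Brownian motion indexed by the Brownian tree \cite{LGR}, and the range $1<\theta<3/2$ in explorations of conformal loop ensembles on quantum disks \cite{MSW}. That the cumulant function of $\Xbar_\theta$ vanishes at $2$ was observed in \cite{MSW,Wat}.

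Our method owes much to work on loop-erasure. Expected occupation densities serve as martingale observables in Lawler, Schramm and Werner \cite{LSW}. Zhan \cite{Zhan} couples a Brownian path with an $\mathrm{SLE}_2$ curve which it always hits first at the tip, and Berestycki and Sauzedde \cite{BS} rebuild the path by concatenating loops along that curve. The analogue for loop-erasure of the question in the second remark was raised in \cite{LSW,Zhan}. Hadamard's variational formula for Loewner chains is used in \cite{IK,VW}, and the Brownian loop measure is decomposed along Loewner chains in \cite{LW,LVWW}.

\medskip
\noindent{\bf Connection with random planar maps.}
The process $\mathbf X_\theta$ describes the scaling limit of perimeters in the peeling of Boltzmann maps with large degrees \cite{BBCK}. Theorem \ref{t:det} separates the dilute phase $\theta>1$ from the dense and critical ones. In the dilute phase, the sum of the squared sizes at birth in generation $n$ has a positive limit $W$, which for $\theta=3/2$ is the intrinsic area of \cite{BBCK}. We shall see in \eqref{e:left} that $W$ measures how much of the excursion escapes all generations.

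\medskip
Section \ref{s:exc} collects facts on occupation densities and defines explorations. Section \ref{s:constr} constructs an exploration for each $\Lambda$, and Section \ref{s:char} shows what all explorations have in common. Theorems \ref{t:main} and \ref{t:stable} are proved in Section \ref{s:gf}, and Theorem \ref{t:det} in Section \ref{s:mart}.

\section{Excursions of Brownian motion in subdomains of $\Hb$}\label{s:exc}

\subsection{Ordered occupation densities}

For real $a\ne b$, an \emph{excursion from $a$ to $b$} is a Brownian motion in $\Hb$ started at $a$ and conditioned to exit at $b$, see \cite[Chapter 5]{Law}. The image of a path $X$ under a conformal map $F$ is always run with the clock $\int|F'(X)|^2$. For $c\in\R$ and $z,z'\in\Hb$, set
\[
P_c(z)=\frac{\Im z}{|z-c|^2},\qquad G(z,z')=\frac1{2\pi}\ln\Big(1+\frac{4\,\Im z\,\Im z'}{|z-z'|^2}\Big).
\]
Thus $G$ is the Green function of $\Hb$. We also set
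\[
\varphi_{a,b}(z)=\arg(z-b)-\arg(z-a),\qquad S_{a,b}(z)=\sin^2\varphi_{a,b}(z)=(b-a)^2P_a(z)P_b(z).
\]

For a measurable path $X$, let $M_k(X)$ be the image of Lebesgue measure on $\{r_1<\dots<r_k\}$ under $(X(r_1),\dots,X(r_k))$. An excursion from $a$ to $b$ is a Doob transform of Brownian motion by $P_b$. By the Markov property, its measure $\E M_k$ therefore has density
\[
K_k(a,b;z_1,\dots,z_k)=\frac2\pi(b-a)^2P_a(z_1)\,G(z_1,z_2)\cdots G(z_{k-1},z_k)\,P_b(z_k).
\]
In particular $K_1=\frac2\pi S_{a,b}$. We put $K_0=1$. If $g$ maps $D$ conformally onto $\Hb$, the image of the excursion under $g^{-1}$ has density $K_k(a,b;g(w_1),\dots,g(w_k))$ on $D^k$, because the change of clock cancels the Jacobian.

\begin{Lem}\label{l:bound}
For each $1\le l\le k$, we have $K_k(a,b;z_1,\dots,z_k)\le S_{a,b}(z_l)\prod_{j<k}\big(3+2G(z_j,z_{j+1})\big)$.
\end{Lem}

\begin{proof}
Write $K_k$ as $\frac2\pi S_{a,b}(z_l)$ times the factors $G(z_j,z_{j+1})P_a(z_j)/P_a(z_{j+1})$ for $j<l$ and $G(z_j,z_{j+1})P_b(z_{j+1})/P_b(z_j)$ for $j\ge l$. The map $z\mapsto-1/(z-c)$ preserves $G$ and has imaginary part $P_c$. So it is enough to show that $G(z,z')\Im z'/\Im z\le 3+2G(z,z')$. This is clear if $\Im z'\le2\Im z$. Otherwise $|z-z'|\ge\Im z'/2$, and $\ln(1+x)\le x$ bounds the left-hand side by $8/\pi$.
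\end{proof}

The next identity is a form of Hadamard's formula. For real $c\notin\{a,b\}$, let $\partial^c$ be the derivative obtained by moving each of the variables $x=a,b,z_1,\dots,z_k$ with velocity $1/(x-c)$.

\begin{Lem}\label{l:had}
With $K_k=K_k(a,b;z_1,\dots,z_k)$,
\[
\sum_{j=0}^kK_j(a,c;z_1,\dots,z_j)\,K_{k-j}(c,b;z_{j+1},\dots,z_k)=K_k-\frac{(c-a)^2(b-c)^2}{(b-a)^2}\,\partial^cK_k .
\]
\end{Lem}

\begin{proof}
Direct differentiation gives
\[
\partial^c(b-a)=\frac{-(b-a)}{(a-c)(b-c)},\qquad \partial^cP_a=\frac{P_a-P_c}{(a-c)^2},\qquad \partial^cG(z,z')=-\frac2\pi P_c(z)P_c(z'),
\]
and the same formula for $P_b$ as for $P_a$. Apply the Leibniz rule to $K_k$. The terms proportional to $K_k$ have total coefficient
\[
p:=\Big(\frac1{a-c}-\frac1{b-c}\Big)^2=\frac{(b-a)^2}{(c-a)^2(b-c)^2}.
\]
The remaining terms come from $P_a$, from $G(z_j,z_{j+1})$ and from $P_b$. They equal $-p$ times the summands of index $0$, $j$ and $k$ respectively.
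\end{proof}

These densities characterize the excursion. Let $h(w)=\mathrm e^{-|w|}$, and write $\widetilde X$ for a path $X$ run with the clock $\int h(X)$. Then $M_k(\widetilde X)=h^{\otimes k}M_k(X)$.

\begin{Lem}\label{l:moments}
Let $Y$ be a random measurable path in $\Hb$ with finite duration $C$, such that $\E M_k(Y)=\E M_k(\widetilde e)$ for all $k\ge1$. Then almost surely $Y$ agrees almost everywhere with a continuous path, and this path is distributed as $\widetilde e$.
\end{Lem}

\begin{proof}
Since $G(z,z')\le \frac2\pi\Im z'/|z-z'|$, the integral $\int h(z')(3+2G(z,z'))\dd z'$ is bounded in $z$. By Lemma \ref{l:bound}, $\E[C^k]/k!$ grows at most geometrically, so $C$ has an exponential moment.

Let $\psi\ge0$ be bounded on $\Hb^k$. By ordering $k+p$ time variables, we can write $C^pM_k(Y)(\psi)$ as the integral of a bounded function against $M_{k+p}(Y)$. Hence the measure $\E[M_k(Y)(\psi);\,C\in\dd v]$ has the same moments as its analogue for $\widetilde e$. Both have exponential tails, so they are equal. Divide by $v^k/k!$. We find that the duration and the values at $k$ independent uniform times, listed chronologically, have the same joint law for $Y$ and for $\widetilde e$.

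As $k\to\infty$, the step function on $(0,1)$ built from these $k$ values converges in measure, in probability, to $u\mapsto Y(Cu)$. This is clear for continuous paths and follows in general from Lusin's theorem. So $Y$ and $\widetilde e$ have the same law modulo equality almost everywhere.
\end{proof}

\subsection{Loewner chains and explorations}\label{s:def}

A \emph{Loewner field} is a measurable family $(V_t)$ of holomorphic functions on $\Hb$ such that $\Im V_t\le0$, $V_t(iy)=o(y)$ as $y\to\infty$, and $|V_t(i)|$ is locally integrable in $t$. The solution of
\[
\partial_tg_t(w)=V_t(g_t(w)),\qquad g_0(w)=w,
\]
exists up to a time $\tau_w$. If $\tau_w$ is finite, the solution leaves every compact subset of $\Hb$ as $t\uparrow\tau_w$. The backward equation can be solved for all times \cite{BCD}, so $g_t$ maps $D_t=\{w:\tau_w>t\}$ conformally onto $\Hb$.

By the Herglotz representation, as $z\to\infty$ in a cone $|\Re z|\le c\,\Im z$, the ratio $V_t(z)/z$ tends to $0$ and is $O(|V_t(i)|)$. Hence $g_t(w)/w\to1$ in such cones, locally uniformly in $t$. We write $\mu_t$ for the vague limit of the measures $-\frac1\pi\Im V_t(c+iy)\dd c$ as $y\downarrow0$.

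\begin{Def}\label{d:expl}
An \emph{exploration} of $e$ is given by a filtration $(\F_t)$, a lifetime $\zeta$ which is the increasing limit of stopping times $T_n<\zeta$, and the following objects on $[0,\zeta)$:
\begin{itemize}
\item a predictable Loewner field;
\item adapted c\`adl\`ag processes $a$ and $b$, started from $0$ and $1$, which never jump together and are such that $Z=b-a$ and its left limits are positive;
\item a decreasing family of open intervals $I_t$, with $I_0=(0,R)$.
\end{itemize}
They must satisfy two conditions.
\begin{itemize}
\item[\rm(E1)] To each jump time $t$ of $(a,b)$ corresponds an open interval $J_t$, contained in $I_s$ for all $s<t$. It lies to the left of $I_t$ if $a$ jumps, and to the right if $b$ jumps. The intervals $J_t$ cover $(0,R)$ up to a null set.
\item[\rm(E2)] For every stopping time $T<\zeta$, almost surely, $I_T$ is a connected component of $e^{-1}(D_T)$, and $J_t$ is one of $e^{-1}(D_t)$ for each jump time $t\le T$. Given $\F_T$, the paths $g_T(e|_{I_T})$ and $g_t(e|_{J_t})$, $t\le T$, are independent excursions. The first goes from $a_T$ to $b_T$. The path $g_t(e|_{J_t})$ goes from $a_{t-}$ to $a_t$ if $a$ jumps, and from $b_t$ to $b_{t-}$ if $b$ jumps.
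\end{itemize}
\end{Def}

The path and the intervals are not assumed to be adapted. We call $e|_{J_t}$ a \emph{daughter}, left or right. Its size is $-\Delta Z_t$. The new value of the endpoint that jumps is the \emph{cut point}. The definition is stable under the time changes $\int Z^{\alpha}\dd t$, so it will be enough to work with index $0$.

Let $\w=(w_1,\dots,w_k)$ be a list of distinct points of $\Hb$. We set
\[
K^t(\w)=K_k(a_t,b_t;g_t(w_1),\dots,g_t(w_k)),\qquad S_t(w)=S_{a_t,b_t}(g_t(w)).
\]
At a jump time, $\widehat K^t$ and $\widehat S_t$ are defined in the same way with the endpoints of the daughter. All these quantities are $0$ if one of the points is outside $D_t$.

\section{Construction of a Markovian exploration}\label{s:constr}

Fix a nonzero measure $\Lambda$ on $(0,\infty)\setminus\{1\}$ with $\beta<\infty$.

\begin{Thm}\label{t:exist}
There is an exploration with $\zeta=\infty$ which satisfies \eqref{e:flow} with $\alpha=0$, and for which $\ln Z$ is a L\'evy process with Laplace exponent \eqref{e:Psi}.
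\end{Thm}

We first build $a$, $b$ and the domains. Then we glue independent excursions together and show that the result is a Brownian excursion.

\subsection{The evolution of the endpoints}

Take two independent Poisson processes of points $(t,m)$, called left and right, each with intensity $\frac12\dd t\,\Lambda(\dd m)$. Let $(\F_t)$ be their filtration. Let $L^-$ and $L^+$ be the compensated sums of $m-1$ over the left and right points, and solve
\begin{equation}\label{e:sde}
\dd a_t=Z_{t-}\big(\tfrac\beta2\dd t-\dd L^-_t\big),\qquad \dd b_t=Z_{t-}\big(-\tfrac\beta2\dd t+\dd L^+_t\big),\qquad Z=b-a,
\end{equation}
from $(a_0,b_0)=(0,1)$. Then $Z$ is the stochastic exponential of $L^-_t+L^+_t-\beta t$. It is positive, and $\ln Z$ has Laplace exponent \eqref{e:Psi} because $m(m-1)=(m-1)+(m-1)^2$. At a left point, $a$ jumps to $c^-=b-mZ$. At a right point, $b$ jumps to $c^+=a+mZ$.

The bracket in the definition of $V_\Lambda$ equals $(2z-1)/((z-m)(z-1+m))$. So the integral converges, and $V_\Lambda(iy)=o(y)$ by dominated convergence. Thus
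\[
V_t(z)=Z_{t-}V_\Lambda\big((z-a_{t-})/Z_{t-}\big)
\]
is a Loewner field. After a finite stopping time $T$, the processes $a_{T+t}$, $b_{T+t}$ and $g_{T+t}\circ g_T^{-1}$ are an independent copy of the original ones, up to the map $z\mapsto(z-a_T)/Z_T$. We call this the \emph{renewal property}. Note that $K_k$ is invariant under such maps.

By It\^o's formula, the process $(a_t,b_t,g_t(w_1),\dots,g_t(w_k))$ has generator
\begin{equation}\label{e:gen}
\frac12\int\Big[F(a,c^+,\cdot)+F(c^-,b,\cdot)-2F(a,b,\cdot)+Z^2m^2(1-m)^2\big(\partial^{c^+}+\partial^{c^-}\big)F(a,b,\cdot)\Big]\Lambda(\dd m).
\end{equation}
Indeed, the last term produces the velocity $V_t$ for the complex variables. For $a$ and $b$ it produces the integrands $-\frac12Zm(1-m)$ and $\frac12Zm(1-m)$, which are the drift and compensation terms of \eqref{e:sde}.

At a jump time $t$, set
\[
\Theta_t(\w)=\begin{cases}\sum_{j=1}^k\widehat K^t(w_1,\dots,w_j)\,K^t(w_{j+1},\dots,w_k)&\text{for a left jump,}\\[3pt]
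\sum_{j=0}^{k-1}K^t(w_1,\dots,w_j)\,\widehat K^t(w_{j+1},\dots,w_k)&\text{for a right jump.}\end{cases}
\]
In both cases $K^t(\w)+\Theta_t(\w)$ is the sum in Lemma \ref{l:had}, with $c$ the cut point and $a,b$ taken before the jump. Moreover $(c^\pm-a)^2(b-c^\pm)^2/Z^2=Z^2m^2(1-m)^2$. Combining Lemma \ref{l:had} with \eqref{e:gen}, we see that
\begin{equation}\label{e:locmart}
K^t(\w)+\sum_{s\le t}\Theta_s(\w)\quad\text{is a local martingale on }[0,\min_j\tau_{w_j}).
\end{equation}

\subsection{No mass is lost}

\begin{Lem}\label{l:vanish}
For every $w\in\Hb$, almost surely $S_t(w)\to0$ as $t\uparrow\tau_w$.
\end{Lem}

\begin{proof}
By \eqref{e:locmart} with $k=1$, the process $S_t(w)+\sum_{s\le t}\widehat S_s(w)$ is a nonnegative local martingale. So $S_t(w)$ converges, and the compensator of the sum has finite mean. Put $z_t=(g_t(w)-a_t)/Z_t$. This compensator is $\int S_t(w)\rho(z_t)\dd t$, where
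\[
\rho(z)=\frac12\int(1-m)^2\Big(\frac{|z|^2}{|z-m|^2}+\frac{|z-1|^2}{|z-1+m|^2}\Big)\Lambda(\dd m).
\]

Suppose that the limit of $S_t(w)$ is positive. Then $\int_0^{\tau_w}\rho(z_t)\dd t<\infty$. Also $z_t$ stays bounded, since $S_{0,1}(z)\le|z|^{-2}$. As $\max(|z|,|z-1|)\ge1/2$, the function $\rho$ is bounded below by a positive constant on bounded sets. Hence $\tau_w<\infty$.

Next, $m^2\le2|z|^2+2|z-m|^2$ and $m^2\le2|z-1|^2+2|z-1+m|^2$. Therefore
\[
-\partial_t\ln\Im g_t(w)=\frac12\int m^2(1-m)^2\Big(\frac1{|z_t-m|^2}+\frac1{|z_t-1+m|^2}\Big)\Lambda(\dd m)\le2\rho(z_t)+2\beta .
\]
So $\Im g_t(w)$ stays away from $0$ on $[0,\tau_w)$, while $g_t(w)=a_t+Z_tz_t$ stays bounded. This contradicts $\tau_w<\infty$.
\end{proof}

The Green function of $D_t$ is at most that of $\Hb$. By Lemma \ref{l:bound}, it follows that $K^t(\w)\le C(\w)\min_jS_t(w_j)$ for a deterministic constant $C(\w)$. Thus $K^t(\w)$ is bounded, and by Lemma \ref{l:vanish} it tends to $0$ as $t\uparrow\min_j\tau_{w_j}$. From that time on, $\Theta_t(\w)=0$. Localizing \eqref{e:locmart} and using bounded and monotone convergence, we get
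\begin{equation}\label{e:mass}
\E\Big[\sum_t\Theta_t(\w)\Big]=K^0(\w).
\end{equation}

\subsection{Concatenation of the daughters}

Given $\F_\infty$, attach to the jump times $t$ independent excursions $\varepsilon_t$, with the endpoints prescribed in (E2). Order the paths $g_t^{-1}(\varepsilon_t)$ as follows: first the left ones by increasing $t$, then the right ones by decreasing $t$. Run each of them with the clock $\int h$. By \eqref{e:mass} with $k=1$, their total duration is finite. Their concatenation is a path $Y$, defined almost everywhere.

Split the $k$ times in the definition of $M_k(Y)$ according to the daughters that contain them. By independence, $\E[M_k(Y)\mid\F_\infty]$ has density $h^{\otimes k}U$. Here $U(\w)$ is a sum over all ways of dividing $\w$ into nonempty consecutive blocks and assigning these, in order, to distinct daughters. Each term is the product of the corresponding factors $\widehat K$. Let $U^t$ be the same sum restricted to daughters born after $t$, with $U^t=1$ for the empty list.

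In each term, consider the daughter born first. It carries the first block if it is a left daughter, and the last block if it is a right daughter. Hence
\[
U(\w)=\sum_{t\text{ left}}\sum_{j=1}^k\widehat K^t(w_1,\dots,w_j)\,U^t(w_{j+1},\dots,w_k)+\sum_{t\text{ right}}\sum_{j=0}^{k-1}U^t(w_1,\dots,w_j)\,\widehat K^t(w_{j+1},\dots,w_k).
\]
We claim that $\E U(\w)=K^0(\w)$. Assume this for lists shorter than $k$, and enumerate the jumps by stopping times. By the renewal property, conditioning on the past at each of them replaces $U^t$ by $K^t$. So $\E U(\w)=\E\sum_t\Theta_t(\w)$, and \eqref{e:mass} completes the induction.

\begin{proof}[Proof of Theorem \ref{t:exist}]
By the claim and Lemma \ref{l:moments}, $Y$ agrees almost everywhere with $\widetilde e$, for an excursion $e$ from $0$ to $1$. Undoing the time change, $e$ is the concatenation of the paths $g_t^{-1}(\varepsilon_t)$. Let $J_t$ be the open interval occupied by $g_t^{-1}(\varepsilon_t)$, and $I_t$ the open interval spanned by the daughters born after $t$. Then (E1) holds.

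Let $T$ be a finite stopping time. By the renewal property and what we have just proved, the images under $g_T$ of the daughters born after $T$ concatenate into an excursion $e^T$ from $a_T$ to $b_T$. Given $\F_T$, the paths $e^T$ and $\varepsilon_t$, $t\le T$, are independent excursions. The continuous paths $g_T^{-1}(e^T)$ and $e|_{I_T}$ consist of the same pieces in the same order, so they coincide. At both of its ends, $e^T$ leaves every compact subset of $\Hb$. Hence $I_T$ is a connected component of $e^{-1}(D_T)$. The same argument applies to $J_t$, and (E2) follows.
\end{proof}

\section{The characteristics of an exploration}\label{s:char}

We now consider an arbitrary exploration, with no Markov or scaling assumption.

\begin{Thm}\label{t:char}
For every exploration, the following hold on $[0,\zeta)$.
\begin{itemize}
\item[\rm(i)] The pair $(a,b)$ is a semimartingale with no continuous martingale part.
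\item[\rm(ii)] The process $Z_t^2+\sum_{s\le t}(\Delta Z_s)^2$ is a local martingale.
\item[\rm(iii)] The point process of jump times and cut points has compensator
\[
\frac{(b_t-a_t)^2}{(c-a_t)^2(b_t-c)^2}\,\mu_t(\dd c)\,\dd t,\qquad c\notin\{a_t,b_t\}.
\]
\end{itemize}
\end{Thm}

\begin{proof}
\emph{Step 1: a family of martingales.} Set $N_t(w)=S_t(w)+\sum_{s\le t}\widehat S_s(w)$, and let $T<\zeta$ be a stopping time. By (E1), the intervals $I_T$ and $J_s$, $s\le T$, partition $(0,R)$ up to a null set. Computing the mean occupation measure of $e$ with (E2) gives
\begin{equation}\label{e:N}
\E N_T(w)=N_0(w)\qquad\text{for almost every }w .
\end{equation}
Multiply by $|w|^2$, and let $w\to\infty$ along points where \eqref{e:N} holds, with $\arg w\to\pi/2$. Fatou's lemma yields
\begin{equation}\label{e:fatou}
\E\Big[Z_T^2+\sum_{s\le T}(\Delta Z_s)^2\Big]\le1 .
\end{equation}

Suppose now that $D_T$ always contains a fixed disc centred at $w$. Each term of $N_T$ is a product of two positive harmonic functions on this disc. By Harnack's inequality, $N_T$ is continuous near $w$ and dominated there by an integrable variable. So \eqref{e:N} holds at $w$ itself, and the same is true for every earlier stopping time. Letting the radius of the disc decrease, we conclude that $N(w)$ is a local martingale on $[0,\tau_w\wedge\zeta)$ for every $w$.

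\emph{Step 2: $(a,b)$ is a semimartingale.} By Step 1, each $S(w)$ is one. We use the identity
\[
\Im z\,\cot\varphi_{a,b}(z)=\frac{|z|^2-(a+b)\Re z+ab}{b-a}.
\]
Take $y$ large, $(w_1,w_2,w_3)=(iy,\,2iy,\,y+iy)$ and $z_j=g_t(w_j)$. Consider the first time when $\max(|a|,|b|,1/Z)\ge\sqrt y$ or $\max_j|z_j-w_j|\ge y/100$. Strictly before this time, the three angles $\varphi_{a,b}(z_j)$ stay in a compact subset of $(0,\pi/2)$, and the vectors $(|z_j|^2,\Re z_j,1)$ are linearly independent. There $(a,b)$ is a smooth function of the $S(w_j)$ and of the finite variation processes $z_j$. These times tend to $\zeta$ as $y\to\infty$. So $(a,b)$ is a semimartingale by prelocalization \cite[Theorem II.6]{Pro}.

\emph{Step 3: It\^o's formula.} By \eqref{e:fatou}, the jumps of $(a,b)$ are locally square summable in mean. We may therefore use its characteristics without truncation \cite[Section II.2]{JS}. Choose a predictable increasing process $A$ with respect to which they, and Lebesgue measure, have densities. Write $\dd t=\lambda\,\dd A$, and let $(d_a,d_b)$ be the drift, $\Sigma$ the covariance matrix of the continuous martingale part, and $\nu$ the jump kernel. Below, $a$, $b$ and $Z$ stand for left limits, and $\varphi=\varphi_{a,b}(z)$.

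The gradient of $\varphi$ in $(a,b)$ is $\nabla\varphi=(-P_a,P_b)$. Since $\partial^c\varphi=ZP_c/((c-a)(b-c))$, Lemma \ref{l:had} shows that a jump with cut point $c$ changes $N(w)$ by
\[
-\sin(2\varphi)\,(c-a)(b-c)P_c(z)/Z,\qquad z=g_t(w).
\]
Hence the drift of $N(w)$ is the value at $z=g_t(w)$ of
\begin{equation}\label{e:drift}
\sin(2\varphi)\,H(z)+\cos(2\varphi)\,\langle\nabla\varphi,\Sigma\nabla\varphi\rangle,
\end{equation}
where
\begin{multline*}
H(z)=\lambda\,\Im\frac{Z\,V_t(z)}{(z-a)(z-b)}-d_aP_a+d_bP_b+\frac12\operatorname{tr}(\Sigma\nabla^2\varphi)\\
-\int\Big(\frac{(c-a)(b-c)}{Z}P_c-P_a\Delta a+P_b\Delta b\Big)\dd\nu .
\end{multline*}
The integrand is $O((\Delta Z)^2)$ locally uniformly in $z$, so $H$ is harmonic on $\Hb$.

Apply Step 1 to a countable dense set of points $w$. By continuity, for $\dd\Pb\,\dd A$-almost every $(\omega,t)$, the function \eqref{e:drift} vanishes on all of $\Hb$. On the half-circle with diameter $[a,b]$ we have $\varphi=\pi/2$, so $\langle\nabla\varphi,\Sigma\nabla\varphi\rangle=0$ there. The ratio $P_a/P_b$ takes every positive value on this half-circle. Hence $\Sigma=0$, which is (i). It follows that $H\equiv0$.

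\emph{Step 4: boundary behaviour of $H$.} Multiply $H(iy)=0$ by $y$ and let $y\to\infty$. The first term disappears because $V_t(iy)=o(y)$. The function $c\mapsto yP_c(iy)$ tends to $1$, is bounded by $1$ and is $y^{-1}$-Lipschitz. So $y$ times the integrand is $O((\Delta Z)^2)$ uniformly in $y\ge1$, and it tends to $-(\Delta Z)^2/Z$. We obtain
\[
d_b-d_a+\frac1Z\int(\Delta Z)^2\dd\nu=0 .
\]
Since $\dd(Z^2+[Z])=2Z_-\dd Z+2\,\dd[Z]$, this is (ii).

Finally, by Stieltjes inversion, the measures $\frac1\pi H(c+iy)\dd c$ converge vaguely on $\R\setminus\{a,b\}$, as $y\downarrow0$, to
\[
\frac{\lambda Z}{(c-a)(b-c)}\,\mu_t(\dd c)-\frac{(c-a)(b-c)}Z\,\nu(\dd c).
\]
This limit is zero, which is (iii).
\end{proof}

\begin{Prop}\label{p:unique}
Let $\Lambda\neq0$ be carried by $(1/2,\infty)$, with $\beta<\infty$, and let $\alpha\in\R$. Among explorations that satisfy \eqref{e:flow} and $Z_t\ge Z_{t-}/2$ for all $t$, the joint law of $(e,a,b)$ is unique.
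\end{Prop}

\begin{proof}
By a time change we may take $\alpha=0$. By Theorem \ref{t:char}(iii), cut points $a+mZ$ and $b-mZ$ each occur at rate $\frac12\Lambda(\dd m)$. Since $m>1/2$ and the larger piece is kept, the former are jumps of $b$ and the latter are jumps of $a$. So the jump kernel is that of \eqref{e:sde}.

The functions $P_a$ and $P_b$ are linearly independent, so the equation $H\equiv0$ now determines the drift. The drift of \eqref{e:sde} solves this equation, by \eqref{e:locmart} with $k=1$. Therefore $\int\dd a/Z_-$ and $\int\dd b/Z_-$ have on $[0,\zeta)$ the same constant characteristics as in \eqref{e:sde}.

On the event $\{\zeta<\infty\}$, the processes $a$, $b$ and $\ln Z$ then converge at $\zeta$. So $S_t(w)$ has a positive limit as $t\uparrow\zeta$, for all $w$ in a nonempty open set. But (E1) and (E2) give
\[
\frac2\pi\,\E\int h(w)S_{T_n}(w)\dd w=\E\int_{I_{T_n}}h(e(r))\dd r\longrightarrow0 .
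\]
Hence $\zeta=\infty$ almost surely, and $(a,b)$ has the law of the solution of \eqref{e:sde}. Given $(a,b)$, the law of the daughters is prescribed by (E2), and $e$ is their concatenation by (E1).
\end{proof}

If $\Lambda$ is also finite, this exploration is a function of $e$. Indeed, the domains are deterministic up to the first jump. That jump occurs when they first fail to contain $e((0,R))$. One then keeps the larger of the two pieces and starts again.

\section{The growth-fragmentation process of a slicing}\label{s:gf}

\subsection{Construction of the slicing}\label{s:slicing}

Explorations of an excursion from $a$ to $b$ are defined by transport under $z\mapsto a+(b-a)z$ if $a<b$, and under $z\mapsto a+(b-a)\bar z$ if $a>b$. A \emph{slicing} is obtained by exploring $e$, then exploring the excursions $g_t(e|_{J_t})$, then their daughters, and so on. Given the earlier generations, the excursions of one generation are explored independently.

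Suppose that a daughter born at level $t$ is explored with maps $g'_s$ and domains $D'_s$. At level $t+s$, the piece that it follows is an excursion of $e$ inside $g_t^{-1}(D'_s)$. The map $g'_s\circ g_t$ sends this domain onto $\Hb$ and is equivalent to $w$ at infinity. So every cell is an excursion of $e$ in a subdomain, and its size is the one described in the introduction.

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume that $\sigma=0$ and $\kappa(2)=0$. Then $\beta<\infty$, so $\Psi(q)$ differs from \eqref{e:Psi} by a linear term $dq$. As $m^2-1-2m(m-1)=-(1-m)^2$, we have $\kappa(2)=2d$, and so $d=0$. Also $\Lambda\ne0$, because $\xi$ is not constant.

Take the exploration of Theorem \ref{t:exist} and change time by $\int Z^\alpha\dd t$. It satisfies \eqref{e:flow}, and its size process is distributed as $Z$. Given $(a,b)$, the images of the daughters are independent excursions with sizes $-\Delta Z_t$. For each of them, sample an exploration from the conditional law of the above one given the path, transported and with time multiplied by $|\Delta Z_t|^\alpha$. Then iterate. This is exactly the recursion that defines the cell system driven by $Z$.

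Conversely, consider the exploration which gives the Eve cell of a slicing. After a time change, its size process is $Z=\mathrm e^{\xi}$. By Theorem \ref{t:char}(i), its quadratic variation has no continuous part, so $\sigma=0$. Let $T$ be the minimum of $1$ and of the exit time of $Z$ from $(1/2,2)$. On $[0,T]$, the local martingale $Z^2+[Z]$ of Theorem \ref{t:char}(ii) is dominated by $4+Z_T^2+[Z]_T$, which is integrable by \eqref{e:fatou}. Hence $\E[Z_T^2+[Z]_T]=1$. In particular $\beta<\infty$, and the L\'evy--It\^o decomposition of $\xi$ gives
\[
\E\big[Z_T^2+[Z]_T\big]=1+(\Psi(2)+\beta)\,\E\int_0^TZ_t^2\,\dd t .
\]
Thus $\kappa(2)=\Psi(2)+\beta=0$.
\end{proof}

\subsection{The stable family and its cumulant function}

\begin{proof}[Proof of Theorem \ref{t:stable}]
For $\Lambda_\theta$ we have $\beta<\infty$. We claim that
\[
V_{\Lambda_\theta}(z)=-i\,(z(1-z))^{1-\theta},\qquad z\in\Hb,
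\]
with the principal branch. By \eqref{e:flow}, $-\Im V_{\Lambda_\theta}$ is the Poisson integral of the function equal to $|s(1-s)|^{1-\theta}$ on $(0,1)$ and to $-\cos(\pi\theta)|s(1-s)|^{1-\theta}$ elsewhere. The harmonic function $\Re(z(1-z))^{1-\theta}$ is nonnegative and has the same boundary values. It is sublinear at infinity, and its singularities at $0$ and $1$ have order at most $1/2$. By the Herglotz representation, the two functions are equal. Both sides of the claim are purely imaginary on the line $\Re z=1/2$, so the claim follows.

Thus \eqref{e:flow} with $\alpha=\theta$ is \eqref{e:theta}, and \eqref{e:theta} is preserved by the reflections used for negative cells. Existence, and the law of the sizes, follow from the proof of Theorem \ref{t:main}. Uniqueness follows from Proposition \ref{p:unique}, applied to each cell.

It remains to compare with \cite[Section 5]{BBCK}; the formulas we need are also collected in \cite{Wat}. There, $\mathbf X_\theta$ is driven by a process of index $\theta$ with no Gaussian part, no killing, and jump measure $\frac12\Gamma(1+\theta)\Lambda_\theta$. Only negative jumps create daughters, and the corresponding cumulant function is
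\[
\frac1\pi\Gamma(q-\theta)\Gamma(1+2\theta-q)\cos(\pi(q-\theta)),\qquad \theta<q<1+2\theta .
\]
Counting the positive jumps as well adds a beta integral, equal to $-\frac1\pi\Gamma(q-\theta)\Gamma(1+2\theta-q)\cos(\pi\theta)$. The total vanishes at $q=2$, and we have seen that this condition fixes the drift. So the driving process of \cite{BBCK}, sped up by $2/\Gamma(1+\theta)$, is that of $\Xbar_\theta$.
\end{proof}

The last computation shows that the cumulant function of $\Xbar_\theta$ is
\begin{equation}\label{e:kappa}
\kappa(q)=\frac{2\,\Gamma(q-\theta)\Gamma(1+2\theta-q)}{\pi\,\Gamma(1+\theta)}\big(\cos(\pi(q-\theta))-\cos(\pi\theta)\big).
\end{equation}

\section{The additive martingale and the unexplored part of the excursion}\label{s:mart}

We work with the slicing of Theorem \ref{t:stable}. Let $\G_n$ be generated by the sizes of the cells of generations less than $n$ and by the sides of their jumps, so that $\G=\bigvee_n\G_n$. By \eqref{e:sde}, these data determine the endpoints and the conformal maps of those cells.

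A cell $u$ of generation $|u|=n$ has, at its birth, a size $x_u$, a domain $D_u$ and a map $g_u:D_u\to\Hb$, all $\G_n$-measurable. It occupies a time interval $J_u$. These intervals cover $(0,R)$ up to a null set, and their order is $\G_n$-measurable. Given $\G_n$, the paths $g_u(e|_{J_u})$ are independent excursions. Set $W_n=\sum_{|u|=n}x_u^2$.

\begin{Lem}\label{l:W}
Almost surely $W_n$ converges to a limit $W$. If $\theta\le1$, then $W=0$. If $\theta>1$, then $W>0$ and $\max_{|u|=n}|x_u|\to0$.
\end{Lem}

\begin{proof}
The variables $\ln|x_u|$ form a branching random walk. For $q$ near $2$, the compensation formula gives
\[
\chi(q):=\E\sum_{|u|=1}|x_u|^q=1-\kappa(q)/\Psi(q).
\]
Since $\Psi(2)=-\beta$, we have $\chi(2)=1$ and $\chi'(2)=\kappa'(2)/\beta$. By \eqref{e:kappa}, $\chi'(2)$ has the sign of $\sin(\pi\theta)$.

Biggins' theorem \cite{Lyo} states that the martingale $W_n$ tends to $0$ if $\chi'(2)\ge0$, and converges in $L^1$ if $\chi'(2)<0$ and $\E[W_1\ln^+W_1]<\infty$. To check the last condition, use the clock in which $Z=\mathrm e^\xi$. Then $W_1=\sum_{j\ge0}Z_j^2B_j$, where $B_j$ is a copy of $[Z]_1$ independent of $Z_j$. Take $p>1$ close to $1$. The Burkholder--Davis--Gundy inequality for the martingale $\mathrm e^{\beta t}Z_t$ shows that $[Z]_1\in L^p$. The norms $\|Z_j^2\|_p=\mathrm e^{j\Psi(2p)/p}$ are summable. Hence $W_1\in L^p$.

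For $\theta>1$ we thus have $\Pb(W=0)<1$. Every cell has infinitely many daughters, so $\Pb(W=0)=0$ by the branching property. Also $\chi(q)<1$ for some $q>2$, so $\sum_{|u|=n}|x_u|^q\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
\emph{The case $\theta>1$.} An excursion of size $x$ stays below height $y$ with probability $(v/\sinh v)^2$, where $v=\pi|x|/(2y)$. This is the ratio of the boundary Poisson kernels of the strip and of $\Hb$. As $v\to0$, it equals $1-v^2/3+O(v^4)$. Since $\Im g_u(w)\le\Im w$, the path $e$ reaches height $y$ as soon as one of the excursions $g_u(e|_{J_u})$ does. Condition on $\G_n$, let $n\to\infty$ and use Lemma \ref{l:W}. This gives
\begin{equation}\label{e:left}
\Pb\big(\max\Im e\ge y\,\big|\,\G\big)\ge1-\exp\Big(-\frac{\pi^2W}{12y^2}\Big)>0\qquad\text{for every }y>0 .
\end{equation}
If $e$ were $\G$-measurable, the left-hand side would vanish for large $y$.

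\emph{The case $\theta\le1$.} We begin with a distortion estimate. Let $V$ be the vector field in \eqref{e:theta}, let $p(z)=(z-a)(b-z)$ and $\psi=\arg p\in(-\pi,\pi)$. The Schwarz--Pick lemma for $\sqrt p$, which maps $\Hb$ into the right half-plane, gives $\Im z\,|p'/p|\le2\cos(\psi/2)$. Moreover $|\Im V|=|V|\cos((1-\theta)\psi)\ge|V|\cos(\psi/2)$. Hence
\[
\Im z\,|V'(z)|\le2(1-\theta)\,|\Im V(z)| .
\]
Along the flow, therefore,
\[
\partial_t\ln\frac{\Im g_t}{|g_t'|}=\frac{\Im V(g_t)}{\Im g_t}-\Re V'(g_t)\le(2\theta-1)\,\partial_t\ln\Im g_t .
\]
Integrate along the ancestral line of $u$. Since the conformal radius bounds the distance to the boundary, we get
\begin{equation}\label{e:dist}
\operatorname{dist}(w,\partial D_u)\le\frac{2\,\Im g_u(w)}{|g_u'(w)|}\le2\,\Im w\,\Big(\frac{\Im g_u(w)}{\Im w}\Big)^{2\theta-1},\qquad w\in D_u .
\end{equation}

For almost every $r$, let $u_n(r)$ be the cell of generation $n$ whose interval contains $r$. As $S_{a,b}(z)\le(b-a)^2/(\Im z)^2$, we have for $\delta>0$
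\[
\E\Big[\int_0^Rh(e(r))\,\mathbf 1_{\{\Im g_{u_n(r)}(e(r))\ge\delta\}}\dd r\,\Big|\,\G_n\Big]\le\frac{W_n}{\delta^2}\int_\Hb h .
\]
The right-hand side tends to $0$ almost surely, and the left-hand side is uniformly integrable. The indicator is nonincreasing in $n$. It follows that $\Im g_{u_n(r)}(e(r))\to0$ for almost every $r$. By \eqref{e:dist}, the distance from $e(r)$ to $\partial D_{u_n(r)}$ tends to $0$.

For almost every $r$ and every $\eta>0$, each of the paths $e|_{[r-\eta,r]}$ and $e|_{[r,r+\eta]}$ contains a loop winding around $e(r)$. A simply connected domain that contains such a loop contains a disc around $e(r)$ which depends only on the loop. Hence the intervals $J_{u_n(r)}$ shrink to $\{r\}$.

Now let $f$ be continuous with $0\le f\le h$, and set $O_u=\int_{J_u}f(e(r))\dd r$. We have just shown that
\[
\sum_{|u|=n}O_u^2=\int_0^Rf(e(r))\,O_{u_n(r)}\,\dd r\longrightarrow0
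\]
almost surely. The convergence also holds in $L^1$, because $\int_0^R h(e(r))\dd r$ is square integrable. Given $\G_n$, the $O_u$ are independent. By Kolmogorov's maximal inequality, their partial sums in the order of the intervals differ from their conditional means by an amount that tends to $0$ in probability, uniformly in $u$. Apply this to $f$ and to $h$. Since $\max_{|u|=n}|J_u|\to0$, the curve
\[
\Big\{\Big(\int_0^rh(e(s))\dd s,\ \int_0^rf(e(s))\dd s\Big):\ 0\le r\le R\Big\}
\]
is a limit in probability of $\G_n$-measurable sets, for the Hausdorff distance. It is therefore $\G$-measurable. For $f$ in a suitable countable family, these curves determine $\widetilde e$, and hence $e$.
\end{proof}

\end{document}
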